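\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}

\title[Weighted Weyl sums and a zero--one law]{Almost everywhere lower bounds
for weighted Weyl sums and a zero--one law for polynomial frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weyl sums, Gauss sums, lacunary series, zero--one law,
Chebotarev's theorem on roots of unity}

\begin{document}

\begin{abstract}
For every degree $d\ge2$ and arbitrary unimodular weights, the sums
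$\sum_{n\le N}a_ne^{2\pi in^dx}$ are shown to have modulus $(1+o(1))\sqrt N$
along a subsequence, for almost every $x$. This settles the cases $d=2$ and
$d=4$ left open by Chen, Kerr, Maynard and Shparlinski, who obtained the former
conditionally on a local form of Rudin's conjecture for the squares. By an
algebraic argument it is also proved that a trigonometric series with polynomial
frequencies and arbitrary coefficients converges either almost everywhere or
almost nowhere, and likewise for differentiability. Examples show that
arbitrarily slow unbounded perturbations of the squares can destroy this law.
\end{abstract}
\maketitle

\section{Introduction}
In 1914, G.~H.~Hardy and J.~E.~Littlewood \cite{HL14} proved that the Gauss sums
$\sum_{n\le N}e(n^2x)$ fail to be $o(\sqrt N)$ at every irrational $x$. Here
$e(x)=e^{2\pi ix}$, and $x$ runs through $\T=\mathbb{R}/\Z$. The precise growth
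for almost all $x$ was later found by H.~Fiedler, W.~Jurkat and O.~K\"orner
\cite{FJK77}.

Both works depend on the transformation theory of theta functions. This is not
available for higher powers or in the presence of weights, that is, for
\begin{equation}
  S_N(x)=\sum_{n=1}^N a_n\,e(n^dx),\qquad d\ge2,\quad |a_n|=1 .
  \label{S-eq}
\end{equation}
These sums were treated by a moment method in \cite[Thm.~2.1]{CKMS}:

\begin{thm}[Chen, Kerr, Maynard, Shparlinski] \label{CKMS-thm}
There are constants $c,C>0$ with the following property. If $d=3$ or $d\ge5$,
then for every sequence of weights and almost every $x$,
\begin{equation}
  c\sqrt N\le|S_N(x)|\le C\sqrt N\quad\text{for infinitely many $N$}.
  \label{cC-eq}
\end{equation}
\end{thm}

Whether $d=2$ and $d=4$ can be included was left as an open problem in
\cite{CKMS}. For $d=4$ the lower bound was obtained there on a set of positive
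measure. For $d=2$ it was obtained only on a set of Hausdorff dimension at least
$\frac12$.

The difficulty for $d=2$ is that $\int|S_N|^4$ can be of order $N^2\log N$, so
the fourth moment does not prevent $S_N$ from being concentrated on a set of
small measure. As observed in \cite{CKMS}, positive measure would follow from
W.~Rudin's conjecture that the squares form a $\Lambda(p)$-set for $2<p<4$
(cf.~\cite{Rud60}), and full measure from a local version of it.

The first aim of this paper is to solve the problem unconditionally.

\begin{thm} \label{main-thm}
Let $d\ge2$ and $|a_n|=1$. For almost every $x$, the number $1$ is a limit point
of the sequence $|S_N(x)|/\sqrt N$. In particular \eqref{cC-eq} holds almost
everywhere for all $c<1<C$.
\end{thm}

The step from positive to full measure is of interest in itself. By a theorem of
A.~Zygmund \cite[Ch.~V]{Zyg}, a series with Hadamard gaps that converges on a set
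of positive measure has square summable coefficients, and so converges almost
everywhere. I.~M.~Mikheev \cite{Mik75} proved the square summability for
$\Lambda(p)$-sets with $p>2$. For the squares, this route again leads to Rudin's
conjecture. The second aim is to prove the zero--one law directly, with no
condition on the coefficients.

\begin{thm} \label{law-thm}
Let $P\in\Z[X]$ have degree at least $2$. For arbitrary complex $\alpha_n$,
$\beta_n$, the series
\[
  \sum_{n=1}^\infty\bigl(\alpha_n\cos(2\pi P(n)x)+\beta_n\sin(2\pi P(n)x)\bigr)
\]
either converges almost everywhere or diverges almost everywhere. For the sums in
\eqref{S-eq}, the set where $\limsup|S_N(x)|/\sqrt N=\infty$ has measure $0$
or $1$.
\end{thm}

The quadratic case of Theorem~\ref{main-thm} has a short proof, which is given
at once. Instead of estimating one sum $S_N$ more precisely, it uses that the
sums belonging to different dyadic $N$ are nearly uncorrelated.

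\begin{proof}[Proof of Theorem~\ref{main-thm} for $d=2$]
Consider the real functions
\[
  g_N(x)=\frac{|S_N(x)|^2}{N}-1
  =\frac1N\sum_{\substack{n,n'\le N\\ n\ne n'}}
   a_n\overline{a_{n'}}\,e\bigl((n^2-n'^2)x\bigr).
\]
For $M\le N$, let $Q(M,N)$ be the number of solutions of
$m^2-m'^2=n^2-n'^2\ne0$ in positive integers $m,m'\le M$ and $n,n'\le N$. By
orthogonality,
\begin{equation}
  \Bigl|\int_\T g_Mg_N\,dx\Bigr|\le\frac{Q(M,N)}{MN}.
  \label{cov-eq}
\end{equation}

Half of the solutions have $m>m'$. Each of these is determined by the positive
integers $u=m-m'$, $v=m+m'$, $u'=n-n'$ and $v'=n+n'$, for which $uv=u'v'$. With
$r=\gcd(u,u')$ one may write
\[
  u=rb,\qquad u'=rc,\qquad v=sc,\qquad v'=sb .
\]
Then $b,c\le2M$, while $r\le\min(2M/b,2N/c)$ and $s\le\min(2M/c,2N/b)$. By
symmetry it suffices to count the cases $b\le c$, where the bounds
$r\le2\sqrt{MN/(bc)}$ and $s\le2M/c$ may be used. Hence
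\begin{equation}
  Q(M,N)\le16M^{3/2}N^{1/2}\sum_{c\le2M}\sum_{b\le c}b^{-1/2}c^{-3/2}
  \le32M^{3/2}N^{1/2}(1+\log2M).
  \label{Q-eq}
\end{equation}

So $|\int g_{2^i}g_{2^j}\,dx|\le C\,i\,2^{-(j-i)/2}$ for $1\le i\le j$. In terms
of $\sigma_J=\sum_{j\le J}1/j$, this gives
\[
  \Bigl\|\sum_{j=1}^J\frac{g_{2^j}}{j}\Bigr\|_{2}^2
  \le2C\sum_{j=1}^J\frac1j\sum_{i=1}^j2^{-(j-i)/2}\le C'\sigma_J .
\]
As $\sigma_J\to\infty$, the means $\sigma_J^{-1}\sum_{j\le J}g_{2^j}/j$ tend to
$0$ in $L^2(\T)$, hence almost everywhere along a subsequence. At each point $x$
where they do,
\begin{equation}
  \liminf_{N\to\infty}\frac{|S_N(x)|}{\sqrt N}\le1\le
  \limsup_{N\to\infty}\frac{|S_N(x)|}{\sqrt N}.
  \label{infsup-eq}
\end{equation}
Consecutive terms of $|S_N(x)|/\sqrt N$ differ by at most $2/\sqrt N$. Therefore
every number between the two limits in \eqref{infsup-eq} is a limit point.
\end{proof}

\begin{rem}
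For a single $N=2^j$, the fourth moment only shows that $|S_N|^2\ge N/2$ on a set
of measure at least $c/j$. The proof succeeds because $\sum1/j$ diverges.
\end{rem}

Section~\ref{mean-sect} contains a general mean square law, which yields
Theorem~\ref{main-thm} in all degrees and a sharp result on differentiability.
Theorem~\ref{law-thm} is proved in Section~\ref{sieve-sect}, independently of
this, for a large class of arithmetically defined spectra. The borderline cases
of that class are examined in Section~\ref{border-sect}.

\section{Proof by averaging over scales} \label{mean-sect}
Let $\lambda_1<\lambda_2<\cdots$ be integers, and let $Q(M,N)$ now count the
solutions of
\[
  \lambda_m-\lambda_{m'}=\lambda_n-\lambda_{n'}\ne0,
  \qquad m,m'\le M,\quad n,n'\le N .
\]
For later use a continuous cut-off $\varphi\colon[0,1]\to\mathbb{C}$ is inserted
in the sums:
\[
  S_N^\varphi(x)=\sum_{n=1}^Na_n\,\varphi(n/N)\,e(\lambda_nx),\qquad|a_n|=1 .
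\]

\begin{thm} \label{mean-thm}
Suppose that
\begin{equation}
  \sup_{j\ge1}\sum_{i=1}^j\frac{Q(2^i,2^j)}{i\,2^{i+j}}<\infty .
  \label{Q-cnd}
\end{equation}
Then, for almost every $x$,
\begin{equation}
  \lim_{J\to\infty}\frac1{\log J}\sum_{j=1}^J
  \frac{|S^\varphi_{2^j}(x)|^2}{j\,2^j}=\int_0^1|\varphi(u)|^2\,du .
  \label{mean-eq}
\end{equation}
Condition \eqref{Q-cnd} is fulfilled by $\lambda_n=n^d$ for every $d\ge2$.
\end{thm}

\begin{proof}
Set $\mu_N=\frac1N\sum_{n\le N}|\varphi(n/N)|^2$, which tends to
$\int_0^1|\varphi|^2$, and $g_N=|S^\varphi_N|^2/N-\mu_N$. Then \eqref{cov-eq}
holds with the extra factor $\sup|\varphi|^4$, so \eqref{Q-cnd} gives
\[
  \Bigl\|\frac1{\sigma_J}\sum_{j=1}^J\frac{g_{2^j}}j\Bigr\|_2^2
  \le\frac C{\sigma_J}.
\]
Let $J_k$ be the least $J$ with $\sigma_J\ge k^2$. The right-hand side is
summable along $(J_k)$, whence \eqref{mean-eq} holds almost everywhere along this
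sequence. The sum in \eqref{mean-eq} increases with $J$, and
$\sigma_{J_{k+1}}/\sigma_{J_k}\to1$, so the full limit exists too.

For $d=2$, condition \eqref{Q-cnd} follows from \eqref{Q-eq}. For $d\ge3$ it is
known that $n_1^d+n_2^d=n_3^d+n_4^d$ has $O(N^2)$ solutions in positive integers
not exceeding $N$; see \cite[Thm.~1.2]{SW95}. Thus $Q(N,N)\le KN^2$ for some $K$,
and by the Cauchy--Schwarz inequality
\[
  Q(M,N)\le Q(M,M)^{1/2}Q(N,N)^{1/2}\le KMN .
\]
So the terms of \eqref{Q-cnd} with $j/6\le i\le j$ contribute at most $6K$.

Moreover, $n>n'$ implies $n^d-n'^d\ge n^{d-1}$. Hence every solution counted by
$Q(M,N)$ has $n,n'\le M^2$, and as $m,m',n$ determine $n'$, one has
$Q(M,N)\le M^4$. The terms with $i<j/6$ therefore contribute at most
$\sum_{i<j/6}2^{3i-j}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Take $\varphi=1$. Then \eqref{mean-eq} implies \eqref{infsup-eq}, and the
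argument is completed as for $d=2$.
\end{proof}

The cut-off allows one to combine Theorem~\ref{mean-thm} with the test for
differentiability by a dilated convolution kernel, as used by J.~Johnsen in
\cite[Thm.~2.1]{Joh10}. The resulting threshold does not depend on the phases.

\begin{cor} \label{diff-cor}
Let $d\ge2$ and $|a_n|=1$. Then $\sum a_nn^{-1/2}e(n^dx)$ diverges almost
everywhere. For $p>1$, the functions
\[
  f(x)=\sum_{n=1}^\infty\frac{a_n\,e(n^dx)}{n^p},\qquad
  \operatorname{Re}f(x),\qquad\operatorname{Im}f(x)
\]
are differentiable almost everywhere if $p>d+\frac12$, and almost nowhere if
$p\le d+\frac12$.
\end{cor}

\begin{proof}
At a point of convergence, Kronecker's lemma gives $S_N(x)=o(\sqrt N)$. Such
points form a null set by Theorem~\ref{main-thm}.

If $p>d+\frac12$, the differentiated series lies in $L^2(\T)$, so $f$ is
absolutely continuous. Let $p\le d+\frac12$, and fix a smooth
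$\varphi\not\equiv0$ with compact support in $(0,1)$. Let $\chi$ be the Schwartz
function whose transform $\hat\chi(\xi)=\int\chi(z)e(-\xi z)\,dz$ vanishes outside
$(0,1)$ and fulfils $\hat\chi(u^d)=u^p\varphi(u)$ for $0<u<1$. Termwise
integration gives
\begin{equation}
  \int_{\mathbb{R}}\chi(z)f(x-N^{-d}z)\,dz=N^{-p}S_N^\varphi(x).
  \label{conv-eq}
\end{equation}
Both $\chi(z)$ and $z\chi(z)$ have integral $0$. If $f'(x)$ exists, the
difference quotients at $x$ are bounded, and dominated convergence shows that the
left-hand side of \eqref{conv-eq} is $o(N^{-d})$. Then
$S_N^\varphi(x)=o(\sqrt N)$, which by \eqref{mean-eq} happens only on a null set.

For $\operatorname{Re}f$ and $\operatorname{Im}f$ the right-hand side of
\eqref{conv-eq} is merely divided by $2$ and $2i$, since $\hat\chi$ vanishes at
the negative frequencies.
\end{proof}

\section{Isolation of residue classes} \label{sieve-sect}
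For general coefficients the moment estimates above are lost. They are replaced
here by kernels that pick out one residue class of frequencies exactly, and that
consist of finitely many point masses in a prescribed set of positive measure.

A set $\Lambda\subset\Z$ will be called \emph{sieved} if there is a $\beta<1$ such
that, for infinitely many primes $\ell$, it meets at most $\beta\ell$ residue
classes modulo $\ell$.

\begin{exmp}[Polynomial values] \label{poly-exmp}
The set $\{n^d\}$ is sieved for $d\ge2$, as one sees from the primes
$\ell\equiv1\pmod d$. More generally $P(\Z)$ is sieved for each $P\in\Z[X]$ of
degree $d\ge2$, by the following standard argument.

The polynomial $(P(X)-P(Y))/(X-Y)$ has an absolutely irreducible factor over some
number field. The factor stays absolutely irreducible modulo all but finitely
many prime ideals, and infinitely many of these have residue field $\Z/\ell\Z$.
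For such $\ell$ it has $\ell+O(\sqrt\ell)$ zeros by Weil's theorem;
cf.~\cite{Sch76}. At most $d-1$ of them lie on the diagonal, since these are zeros
of $P'$. So if $n_w\le d$ denotes the number of preimages of a value $w$ of $P$
modulo $\ell$, then $\sum n_w(n_w-1)\ge\ell/2$ for large $\ell$. The number of
omitted classes is therefore $\sum(n_w-1)\ge\ell/(2d)$.
\end{exmp}

\begin{thm} \label{sieve-thm}
Let $\Lambda$ be a finite union of sieved sets, and let $E\subset\T$ have measure
$|E|>0$. For almost every $x\in\T$ there are finitely many points $y_i\in E$ and
numbers $c_i\in\mathbb{C}$ such that
\begin{equation}
  e(\lambda x)=\sum_ic_i\,e(\lambda y_i)\qquad\text{for all }\lambda\in\Lambda .
  \label{span-eq}
\end{equation}
\end{thm}

By linearity and Fej\'er's theorem, \eqref{span-eq} implies that
\begin{equation}
  f(x+h)=\sum_ic_i\,f(y_i+h)\qquad\text{for all }h,
  \label{transl-eq}
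\end{equation}
whenever $f$ is continuous with spectrum in $\Lambda$. The $y_i$ and $c_i$ do not
depend on $f$.

\begin{cor} \label{law-cor}
Let $\Lambda$ be a finite union of sieved sets, and let $f,f_1,f_2,\dots$ denote
continuous functions with spectrum in $\Lambda$.
\begin{itemize}
\item[(i)] The set where the sequence $f_N(x)$ converges has measure $0$ or $1$.
So has the set where it is bounded, and the set where it tends to $0$.
\item[(ii)] The set where $f$ is differentiable has measure $0$ or $1$. The
pointwise H\"older exponent of $f$ is almost everywhere constant.
\item[(iii)] If $|E|>0$ and $\varepsilon>0$, there are a set $G$ with
$|G|>1-\varepsilon$ and a constant $C$, both independent of $f$, such that
$\sup_G|f|\le C\sup_E|f|$.
\end{itemize}
\end{cor}

\begin{proof}
The sets in (i) and (ii) are Borel sets, and so is the set of points at which $f$
is H\"older continuous of a given order. If one of them has positive measure, it
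may be taken as $E$. Then \eqref{transl-eq} shows that it contains almost
every $x$.

In (iii) one may assume $E$ compact. The points $x$ for which \eqref{span-eq}
holds with $m$ terms and $|c_i|\le m$ form a compact set $G_m$. These sets
increase with $m$, and $|G_m|\to1$. Take $G=G_m$ and $C=m^2$ for a large $m$.
\end{proof}

Theorem~\ref{law-thm} follows from (i) and Example~\ref{poly-exmp}. For the
series one takes $\Lambda=P(\Z)\cup(-P(\Z))$, and for the Weyl sums
$f_N=S_N/\sqrt N$.

\bigskip

To prove Theorem~\ref{sieve-thm}, fix $E$. Let $H_q\subset\T$ be the subgroup of
order $q$, and set
\[
  E^q_x=\{\,t\in H_q : x+t\in E\,\}.
\]
For $A\subset\Z/q\Z$ and $T\subset H_q$, let $\rk(A,T)$ be the rank of the matrix
$(e(at))_{a\in A,\,t\in T}$. The goal is to obtain $\rk(A,E^q_x)=|A|$ for most
$x$, when $A$ is the reduction of a sieved set.

For prime $q$, all these matrices have maximal rank by Chebotarev's theorem on
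roots of unity; cf.~\cite{Tao05}. This would suffice if $|E|>\beta$. Smaller sets
$E$ require composite moduli, for which Chebotarev's theorem is false. The prime
factors are therefore adjoined one at a time, and progress is measured as
follows: $A\subset\Z/q\Z$ is said to be \emph{$\theta$-visible} if
\begin{equation}
  \int_\T\rk(A',E^q_x)\,dx\ge\theta|A'|\qquad\text{for all }A'\subset A .
  \label{vis-eq}
\end{equation}

\begin{prop} \label{step-prop}
Let $q\ge1$, $0<\gamma<\theta\le1$ and $\varepsilon>0$. For every sufficiently
large prime $\ell$ there is a set $G\subset\T$ with $|G|>1-\varepsilon$ and the
following property. If $B\subset\Z/q\ell\Z$ has a $\theta$-visible image $A$ in
$\Z/q\Z$, and at most $\gamma\ell$ elements of $B$ lie over each $a\in A$, then
\[
  \rk(B,E^{q\ell}_x)=|B|\qquad\text{for all }x\in G .
\]
\end{prop}

\begin{proof}
Let $\ell>q$. Let $\mathcal{O}$ be the ring of integers of
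$K=\mathbb{Q}(e(1/q\ell))$, localised at a prime ideal over $\ell$. It is a
discrete valuation ring, whose residue field $\F$ is finite of characteristic
$\ell$. Reduction to $\F$ is denoted by a bar. It sends $e(1/\ell)$ to $1$, while
the $q$th roots of unity remain distinct. The matrix
$(e(at))_{a\in\Z/q\Z,\,t\in H_q}$ has finitely many non-zero minors, and for large
$\ell$ none of them reduces to $0$. Then $\rk(A',T)$ is the same over $\F$ as over
$\mathbb{C}$, for all $A'\subset\Z/q\Z$ and $T\subset H_q$.

\emph{Step 1: The set $G$.} For $T\subset H_q$ put
\[
  Y_T=\{\,y: E^q_y=T\,\},\qquad
  Y_{T,\ell}=\{\,y: y+h/\ell\in Y_T\text{ for }h=0,\dots,q-1\,\}.
\]
The $Y_T$ partition $\T$, and $|Y_T\setminus Y_{T,\ell}|\to0$ as $\ell\to\infty$,
by continuity of translation in $L^1$. Averaging over $H_\ell$ is a contraction
in $L^1$, and the averages of a fixed function tend in $L^1$ to its integral. So
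the averages of the indicator of $Y_{T,\ell}$ tend to $|Y_T|$ in $L^1$. Let $G$
consist of the $x$ for which
\begin{equation}
  \#\{\,b\in\Z/\ell\Z: x+b/\ell\in Y_{T,\ell}\,\}\ge\frac\gamma\theta\,\ell\,|Y_T|
  \qquad\text{for all }T\subset H_q .
  \label{G-eq}
\end{equation}
As $\gamma<\theta$, one has $|G|>1-\varepsilon$ for large $\ell$.

\emph{Step 2: From subsets to subspaces.} Let $W$ be the space of $\F$-valued
functions on $H_q$ spanned by the reduced characters
$\bar e_a(t)=\overline{e(at)}$, $a\in A$. Every subspace $V\subset W$ satisfies
\begin{equation}
  \sum_{T\subset H_q}|Y_T|\,\dim(V|_T)\ge\theta\dim V ,
  \label{V-eq}
\end{equation}
where $V|_T$ is the space of restrictions to $T$.

Indeed, let $\delta(V)$ be the left-hand side minus the right-hand side. Since
$(V+V')|_T=V|_T+V'|_T$ and $(V\cap V')|_T\subset V|_T\cap V'|_T$,
\[
  \delta(V+V')+\delta(V\cap V')\le\delta(V)+\delta(V').
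\]
Hence the sum of two minimisers of $\delta$ is a minimiser, and there is a
largest minimiser $V_0$. For $s\in H_q$ one has $Y_{T+s}=Y_T-s$, so $\delta$ is
invariant under translation by $H_q$. Therefore $V_0$ is translation invariant.
The $\bar e_a$ are eigenvectors of translation by $1/q$ with distinct eigenvalues,
so $V_0$ is spanned by the $\bar e_a$ with $a$ in some $A'\subset A$. Now
\eqref{vis-eq} gives $\delta(V_0)\ge0$, which proves \eqref{V-eq}.

\emph{Step 3: Reduction to polynomials.} Suppose $\rk(B,E^{q\ell}_x)<|B|$ for some
$x\in G$. Then there is a non-zero function $F(y)=\sum_{n\in B}c_ne(ny)$ on
$H_{q\ell}$, with $c_n\in K$, that vanishes on $E^{q\ell}_x$. After scaling, all
its values lie in $\mathcal{O}$ and one of them is a unit. For $t\in H_q$ and
$b\in\Z$, write
\[
  F(t+b/\ell)=\sum_{a\in A}e(at)F_a(b),\qquad
  F_a(b)=\sum_{n\in B_a}c_n\,e(nb/\ell),
\]
where $B_a$ is the part of $B$ over $a$. By Fourier inversion on $H_q$ one has
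$F_a(b)\in\mathcal{O}$, for $q$ is a unit.

Let $\tau$ be the shift $b\mapsto b+1$ and $\Delta=\tau-1$. The operator
$\prod_{n\in B_a}(\tau-e(n/\ell))$ annihilates $F_a$, so
$\Delta^{|B_a|}\bar F_a=0$. As $|B_a|\le\gamma\ell<\ell$, Newton's interpolation
formula shows that $\bar F_a$ is a polynomial in $b$ of degree less than
$\gamma\ell$. Thus
\[
  v(b)=\bar F(\,\cdot\,+b/\ell)=\sum_{a\in A}\bar F_a(b)\,\bar e_a
\]
is a non-zero polynomial of degree less than $\gamma\ell$ with coefficients in
$W$. Let $V$ be the span of these coefficients, with a basis $u_1,\dots,u_m$. Then
$1\le m\le q$, and $v(X)=\sum_ip_i(X)u_i$ with linearly independent
$p_i\in\F[X]$.

\emph{Step 4: Counting zeros.} Consider the Casorati determinant
\[
  D(X)=\det\bigl(p_i(X+h)\bigr)=\det\bigl(\Delta^hp_i(X)\bigr),
  \qquad1\le i\le m,\quad0\le h<m .
\]
A change of basis in $V$ multiplies $D$ by a non-zero constant. In a suitable
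basis the $p_i$ are monic of degrees $d_1<\dots<d_m<\ell$. The coefficient of
$X^{d_1+\dots+d_m-m(m-1)/2}$ in $D$ is then
\[
  \det\bigl(d_i(d_i-1)\cdots(d_i-h+1)\bigr)=\prod_{i<j}(d_j-d_i),
\]
which is not $0$ in $\F$. So $D\ne0$, and clearly $\deg D<m\gamma\ell$.

Now let $x+b/\ell\in Y_{T,\ell}$. Since $F$ vanishes on $E^{q\ell}_x$, the
functions $v(b),\dots,v(b+m-1)$ all vanish on $T$. Put $s=\dim(V|_T)$, and choose
the basis so that $u_1|_T,\dots,u_s|_T$ are independent while $u_i|_T=0$ for
$i>s$. Then $p_1,\dots,p_s$ vanish at $b,\dots,b+m-1$. So $s$ rows of the matrix
$(p_i(X+h))$ are divisible by $X-b$, whence $(X-b)^s$ divides $D$. Summation over
$b$, using \eqref{G-eq} and \eqref{V-eq}, gives
\[
  \deg D\ge\frac\gamma\theta\,\ell\sum_{T\subset H_q}|Y_T|\,\dim(V|_T)
  \ge m\gamma\ell .
\]
This contradiction proves the proposition.
\end{proof}

Each new prime improves the visibility by a fixed factor, which leads to the next
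result. Given $\beta\in(0,1)$, call $A\subset\Z/q\Z$ \emph{small} if it meets at
most $\beta\ell$ classes modulo each prime $\ell$ dividing $q$.

\begin{prop} \label{rank-prop}
Let $0<\beta<1$ and $\varepsilon>0$, and let $\mathcal{P}$ be an infinite set of
primes. There are a product $q$ of distinct primes from $\mathcal{P}$ and a set $G$
with $|G|>1-\varepsilon$, such that $\rk(A,E^q_x)=|A|$ for all $x\in G$ and all
small $A\subset\Z/q\Z$.
\end{prop}

\begin{proof}
Say that $\theta\in(0,1]$ is attained if, for some such product $q$, all small
subsets of $\Z/q\Z$ are $\theta$-visible. The empty product $q=1$ shows that $|E|$
is attained.

If $\theta\le\beta$ is attained by $q$, then $\theta/\sqrt\beta$ is attained too.
To see this, choose
\[
  \theta/\sqrt\beta<\kappa<\theta/\beta,\qquad\kappa\beta<\gamma<\theta,
\]
and $\eta>0$ with $(1-\eta)\kappa\ge\theta/\sqrt\beta$. Take $\ell\in\mathcal{P}$
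so large that $\ell>q$, $\kappa\beta\ell+1\le\gamma\ell$, and
Proposition~\ref{step-prop} applies with $\eta$ in place of $\varepsilon$. A small
set $B'\subset\Z/q\ell\Z$ has a small image in $\Z/q\Z$, and its fibres $B'_a$ have
at most $\beta\ell$ elements. Keeping $\lceil\kappa|B'_a|\rceil$ elements of each
fibre, one gets a subset $B$ covered by Proposition~\ref{step-prop}. Hence
\[
  \int_\T\rk(B',E^{q\ell}_x)\,dx\ge(1-\eta)|B|\ge\frac\theta{\sqrt\beta}\,|B'| .
\]
Subsets of small sets are small, so $q\ell$ attains $\theta/\sqrt\beta$.

After finitely many steps some $\theta>\beta$ is attained. One more application of
Proposition~\ref{step-prop}, with $\gamma=\beta$, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sieve-thm}]
The theorem is trivial for the empty set. By induction, write
$\Lambda=\Lambda'\cup\Gamma$, where $\Lambda'$ is sieved and the theorem holds for
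$\Gamma$. Let $w_x=(e(\lambda x))_{\lambda\in\Lambda}$, and let $\mathcal{L}$ be
the space of finite linear combinations of the $w_y$ with $y\in E$. It must be
shown that $w_x\in\mathcal{L}$ for almost every $x$.

There are $\beta<1$ and an infinite set $\mathcal{P}$ of primes $\ell$ modulo which
$\Lambda'$ meets at most $\beta\ell-1$ classes. For $0<\varepsilon<1$, take $q$ and
$G$ from Proposition~\ref{rank-prop}, and let $A$ be the image of $\Lambda'$ in
$\Z/q\Z$. Choose $T\subset H_q$ such that $Y=\{y\in G: E^q_y=T\}$ has positive
measure.

Let $a\in\Z/q\Z$ lie outside $A$. As $A\cup\{a\}$ is small, there is a multiplier
$\psi(\lambda)=\sum_{t\in T}c_te(\lambda t)$ that equals $0$ on $A$ and $1$ at $a$.
For $y\in Y$,
\[
  \psi\,w_y=\sum_{t\in T}c_t\,w_{y+t}\in\mathcal{L}.
\]
Since $\psi$ vanishes on $\Lambda'$, the theorem for $\Gamma$ and the set $Y$ shows
that $\psi\,w_x\in\mathcal{L}$ for almost every $x$. Consequently, for almost
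every $x$,
\begin{equation}
  \mathbf{1}_{a+q\Z}\,w_x=\frac1q\sum_{s\in H_q}e(-as)\,\psi\,w_{x+s}\in\mathcal{L}
  \qquad\text{for all }a\notin A .
  \label{class-eq}
\end{equation}

Finally let $x\in G$ satisfy \eqref{class-eq}. As $\rk(A,E^q_x)=|A|$, there are
numbers $c'_t$, $t\in E^q_x$, with $\sum_tc'_te(at)=1$ for all $a\in A$. Then
$w_x-\sum_tc'_tw_{x+t}$ is the product of $w_x$ and a $q$-periodic function that
vanishes on $A$. It belongs to $\mathcal{L}$ by \eqref{class-eq}, and so does each
$w_{x+t}$. Thus $w_x\in\mathcal{L}$ for almost all $x\in G$, and $\varepsilon$ is
arbitrary.
\end{proof}

\section{Slightly perturbed frequencies} \label{border-sect}
Every bounded perturbation of the squares lies in a finite union of sieved sets,
so Corollary~\ref{law-cor} applies to it. It will now be seen that boundedness is
needed here, and that a positive proportion of omitted classes is needed in the
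definition of a sieved set.

The examples use the normalised Rudin--Shapiro polynomials
$R(x)=M^{-1/2}\sum_{0\le v<M}\pm e(vx)$, where $M\ge2$ is a power of $2$. Their
partial sums are bounded by $5$, and the squared moduli of their first and second
halves add up to $1$ at every point; cf.~\cite{Rud59}.

\begin{lem} \label{block-lem}
Let $g_1,g_2,\dots$ be trigonometric polynomials with
\begin{equation}
  \bigl|\{x\in[0,\tfrac12]:|g_j(x)|>2^{-j}\}\bigr|\le2^{-j},\qquad
  \bigl|\{x\in\T:|g_j(x)|\ge1\}\bigr|\ge\tfrac15 .
  \label{g-cnd}
\end{equation}
Let $R_j$ be as above, of length $M_j\ge4^j\|\hat g_j\|_1^2$. Choose integers
$N_j>2\deg g_j$ and $\nu_j$ such that the blocks
\[
  U_j(x)=e(\nu_jx)\,g_j(x)\,R_j(N_jx)
\]
have positive frequencies, with those of $U_{j+1}$ above those of $U_j$. Then the
trigonometric series $\sum U_j$, ordered by frequency, converges almost everywhere
on $[0,\frac12]$ and diverges on a set of measure at least $\frac15$.
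\end{lem}

\begin{proof}
The partial sums of $U_j$ are bounded by $5|g_j|+2^{-j}$, so the convergence
follows from the Borel--Cantelli lemma. Wherever $|g_j|\ge1$, one half of $U_j$ has
modulus at least $1/\sqrt2$. This occurs for infinitely many $j$ on a set of
measure at least $\frac15$.
\end{proof}

\begin{exmp}[Almost squares] \label{squares-exmp}
For any positive $w(k)\to\infty$ there are integers $\lambda_k$ with
$|\lambda_k-k^2|\le w(k)$ for which the zero--one law for convergence fails. The
frequencies are arranged as in G.~Kozma and A.~Olevskii's construction of Menshov
spectra \cite{KO01}.

Given $j$, take a polynomial $\sum_{|n|\le L}c_ne(nx)$ close in measure to twice
the indicator of $[\frac12,1]$. Next take a polynomial $\psi$ without constant term
that is close in measure to $1$, and let $m>\deg\psi$. If both approximations are
good enough, then
\[
  g_j(x)=\sum_{|n|\le L}c_n\,e(nx)\,\psi(2km^{n+L}x)
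\]
fulfils \eqref{g-cnd} for every integer $k>L$. As
$\|\hat g_j\|_1\le\|\hat\psi\|_1\sum|c_n|$, the length $M_j$ can be fixed before
$k$. With $N_j=4km^{2L+1}$ and $\nu_j=k^2$, the frequencies of $U_j$ have the form
\[
  k^2+2ks+n=(k+s)^2+(n-s^2),\qquad s=um^{n+L}+2vm^{2L+1},
\]
where $0<|u|<m$ and $0\le v<M_j$. Here $s$ determines $n$, through the highest
power of $m$ dividing it, and both are bounded independently of $k$. So for large
$k$ these frequencies may be taken as $\lambda_{k+s}$. The remaining indices keep
their squares and get coefficient $0$, and Lemma~\ref{block-lem} applies.
\end{exmp}

\begin{exmp}[Few omitted classes] \label{omit-exmp}
Let $\omega(\ell)=o(\ell)$ be positive integers. Then the law fails for some
spectrum that omits $\omega(\ell)$ classes modulo infinitely many primes $\ell$.

Indeed, suppose $U_1,\dots,U_{j-1}$ have been constructed. Choose a new prime
$\ell_j$ so large that $\omega(\ell_j)\le2^{-j-2}\ell_j$ and that some set
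$\Omega_j$ of $\omega(\ell_j)$ classes is missed by these blocks. With
$\tau_tf=f(\cdot+t)$, the operator
\[
  D_j=\prod_{i\le j}\prod_{a\in\Omega_i}\bigl(\tau_{1/\ell_i}-e(a/\ell_i)\bigr)
  =\sum_tc_t\tau_t
\]
removes all frequencies in $\Omega_1,\dots,\Omega_j$. Only shifts
$0\le t\le\frac14$ occur, and $c_0\ne0$.

Let $h(x)=e^{\alpha x}$ on $[\frac34,1)$ and $h=0$ on the rest of $\T$. Then $D_jh$
vanishes on $[0,\frac12)$. On $[\frac34,1)$ it equals
$e^{\alpha x}\sum_{t<1-x}c_te^{\alpha t}$, which is bounded away from $0$ when the
real number $\alpha$ avoids the zeros of finitely many exponential sums. So a
Fej\'er mean of a large multiple of $D_jh$ can serve as $g_j$. It remains to take
$N_j$ and $\nu_j$ divisible by $\ell_1\cdots\ell_j$.
\end{exmp}

\begin{exmp}[Progressions]
Zygmund's conclusion of square summability does not extend to all sieved sets.
Take increasing primes $\ell_j>16^{j+1}$ and $N_j=\ell_1\cdots\ell_{j-1}$, and
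consider
\[
  \sum_{j=1}^\infty\sum_{s=1}^{16^j}4^{-j}e(sN_jx).
\]
The spectrum meets fewer than $\ell_j/2$ classes modulo $\ell_j$, and the
coefficients are not square summable. Yet the partial sums of the $j$th block are
at most $2^{-j}$ outside a set of measure $2^{-j}$, so the series converges almost
everywhere.
\end{exmp}

\section{Final remarks}
Several ingredients have been used before in other settings. Logarithmic means of
weakly correlated scales are the basis of almost sure central limit theorems;
cf.~\cite{LP90}. The parametrisation of $uv=u'v'$ behind \eqref{Q-eq} is classical.

Step~3 in the proof of Proposition~\ref{step-prop} adapts the proofs of
Chebotarev's theorem by reduction to characteristic $\ell$, due to P.~E.~Frenkel
\cite{Fre03} and to D.~Goldstein, R.~Guralnick and I.~M.~Isaacs \cite{GGI05}.
Extensions of that theorem to principal minors of square-free order are found in
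\cite{Lou24,CLMP25}. The count of zeros in Step~4 is the one by which V.~Guruswami
and S.~Kopparty \cite{GK16} constructed subspace designs. Step~2 is the familiar
uniqueness argument for a maximal destabilising subspace.

The arithmetic of a lacunary spectrum was exploited by A.~B.~Aleksandrov
\cite{Ale97} in the study of pseudocontinuation. Kozma and Olevskii \cite{KO01}
used one omitted residue class to show that $\{\pm n^2+O(1)\}$ is not a Menshov
spectrum. What seems to be new in Theorem~\ref{sieve-thm} is that the linear
relations can be supported in an arbitrary set of positive measure.

Some questions are not decided here. It is asked in \cite[Question~2.4]{CKMS}
whether $\limsup|S_N(x)|/\sqrt N=\infty$ almost everywhere. By
Theorem~\ref{main-thm} this upper limit is at least $1$ almost everywhere, and by
Theorem~\ref{law-thm} it would suffice to show that it is infinite on some set of
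positive measure. Rudin's conjecture is not implied by
Corollary~\ref{law-cor}(iii), where the constant depends on the set $E$ and not
just on its measure. Finally, the prime numbers are not covered by
Section~\ref{sieve-sect}, as they meet every residue class modulo every prime.

\end{document}
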